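\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\Pd}{{\mathbb P}^2}
\newcommand{\Pu}{{\mathbb P}^1}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sing}{Sing}

\begin{document}

\title[Symmetries of foliations and simple derivations]{Birational symmetries of foliations associated to simple derivations: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

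\begin{abstract}
Cousin, Mendes and Pan proved that a foliation of the projective plane with no invariant algebraic curve outside a line has finitely many birational symmetries. Their argument rests on the birational classification of foliations and on the Cantat--Favre classification of foliations with infinitely many symmetries. We give a short proof that uses neither. The only theorem on foliations that it takes for granted is the reduction of singularities.
\end{abstract}

\maketitle

\section{Introduction and results}

Invariant algebraic curves have been central to the study of plane polynomial vector fields since Darboux and Poincar\'e. Jouanolou \cite{Jo} showed that a very general foliation of $\Pd$ of degree at least two has no such curve. Commutative algebra meets the same phenomenon in the \emph{simple} derivations of $\C[x,y]$, those for which the only stable ideals are $0$ and the whole ring. Such a derivation is a vector field on $\C^2$ with neither zeroes nor invariant algebraic curves, and it defines a foliation of $\Pd=\C^2\cup L_\infty$.

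These objects have few symmetries. Mendes and Pan \cite{MP} showed that the identity is the only automorphism of $\C[x,y]$ commuting with a simple derivation. For a foliation $\F$ of $\Pd$, write $\Bir(\F)$ for the group of its \emph{birational symmetries}, that is, of the birational maps $\phi$ of $\Pd$ with $\phi^*\F=\F$. The purpose of this article is to give a simple proof of the following theorem of Cousin, Mendes and Pan \cite[Thm.~A]{CMP}.

\begin{THM}\label{A}
If a foliation $\F$ of $\Pd$ leaves no algebraic curve of $\C^2$ invariant, then $\Bir(\F)$ is finite. This holds in particular for the foliation defined by a simple derivation.
\end{THM}

The foliation may have arbitrary singularities, in $\C^2$ as well as at infinity, and $L_\infty$ may or may not be invariant.

The proof in \cite{CMP} has two stages. The first shows that the Kodaira dimension $\kappa(\F)$ is at least $1$. It uses Miyaoka's theorem and the Brunella--McQuillan classification of foliations with $\kappa\le 0$ \cite{Br,Mc}, including the characterization of Hilbert modular foliations, followed by a study of vector fields on Hirzebruch surfaces. The second goes through the list, due to Cantat and Favre \cite{CF}, of all foliations with infinitely many symmetries. That list depends in turn on the classification of birational maps by degree growth \cite{DF}.

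We prove instead that $\Bir(\F)$ has finitely many elements of each degree, and that their degrees are bounded. The first assertion is a short computation (Section~\ref{degree}). The second comes from the two results below. Here $\nu$ is the numerical Kodaira dimension, and $\F$ is a \emph{Riccati foliation} if, on some birational model, it is transverse to the general fiber of a fibration by rational curves. Such a fibration is said to be \emph{adapted} to $\F$.

\begin{THM}\label{B}
Let $\F$ be as in Theorem~\ref{A}. Then
\begin{enumerate}[$($i$)$]
\item $\nu(\F)\ge1$;
\item $\kappa(\F)=1$ exactly when $\F$ is a Riccati foliation.
\end{enumerate}
\end{THM}

\begin{THM}\label{C}
For any Riccati foliation of $\Pd$, the birational symmetries that permute the fibers of a given adapted fibration have bounded degree.
\end{THM}

Theorem~\ref{B}-$(i)$ provides a nonzero nef class fixed by $\Bir(\F)$. If the degrees were unbounded, this class would come from a fibration (Proposition~\ref{unbounded}). The foliation would then be Riccati for this fibration, against Theorem~\ref{C}.

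Theorem~\ref{B} is contained in \cite[Thm.~B]{CMP}, but we prove it from scratch. We neither use nor reprove the stronger inequality $\kappa(\F)\ge1$ of \cite{CMP}. The passage from $\nu$ to $\kappa$ is where Hilbert modular foliations enter, and Theorem~\ref{A} turns out not to need it.

Several ideas are borrowed. Finiteness for foliations of general type is due to Pereira and S\'anchez \cite{PS}, and the Hodge index theorem is applied to the invariant nef class in \cite[\S3.1]{CF}. Proposition~\ref{finite} is a form of Lie's integrating factor, which is also used in \cite{PS} and \cite{CMP}. The Wronskian argument of \S\ref{wronskian} is an observation of Pereira, recorded in \cite[Prop.~3.1.1]{Et}. The cyclic cover of \S\ref{nuzero} is McQuillan's; we replace his description of the negative part by the uniqueness theorem for ordinary differential equations. Theorem~\ref{C} adapts the classical principle that local exponents bound the poles of rational solutions of a linear differential system; for the iterates of a single map, compare \cite[\S4]{CF}. Finally, Steps 2 and 3 of Proposition~\ref{unbounded} are short versions of arguments of Diller--Favre \cite{DF} and of Gizatullin \cite{Gi}, see also \cite{Gri}.

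\section{Preliminaries on surfaces and foliations}

Unless otherwise stated, surfaces are smooth, projective and rational. Thus $h^1(\calO)=h^2(\calO)=0$, and numerical and linear equivalence agree. Fibrations have connected fibers.

\subsection{Nef divisors}
Let $P\neq0$ be a nef $\Q$-divisor class on a surface $X$. By the Hodge index theorem, a real class $\alpha$ with $\alpha\cdot P=0$ satisfies $\alpha^2\le0$, with equality only if $\alpha\in\R P$. We call $P$ \emph{fibered} if it is proportional to the fiber of a fibration $X\to\Pu$.

\begin{lem}\label{pencil}
If some divisor $D$ satisfies $D\cdot P=0$ and $h^0(D)\ge2$, then $P$ is fibered.
\end{lem}
\begin{proof}
The moving part $M$ of $|D|$ is nef and nonzero, and $0\le M\cdot P\le D\cdot P=0$. So $M$ is proportional to $P$ and $M^2=0$. Hence $|M|$ has no base point and maps $X$ onto a curve. Take the Stein factorization.
\end{proof}

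\subsection{Birational maps}
A \emph{resolution} of a birational self-map $\phi$ of $X$ is a pair of birational morphisms $p,q:W\to X$ with $q=\phi\circ p$. We say that $\phi$ \emph{fixes} $P$ if $p^*P=q^*P$; this does not depend on the resolution. The degree of plane birational maps is submultiplicative. So the property of having bounded degree is unaffected by conjugating a group, or by passing to a subgroup of finite index.

\subsection{Reduced models and Zariski decomposition}\label{zariski}
A foliation $\F$ on $X$ is given by local vector fields $v_i$ with isolated zeroes, related by $v_i=g_{ij}v_j$ with $g_{ij}$ invertible. The cocycle $(g_{ij})$ defines the cotangent bundle $K_\F$. By Seidenberg's theorem \cite{Se}, finitely many blowing-ups at singular points make $\F$ \emph{reduced}. We need just one property of this notion, which is checked on a single blowing-up (see \cite{Br}): if $\F$ is reduced and $p:W\to X$ is a birational morphism, then $p^*\F$ is reduced and
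\begin{equation}\label{canonical}
K_{p^*\F}=p^*K_\F+E,\qquad E\text{ effective and $p$-exceptional.}
\end{equation}

Suppose that $\F$ is reduced and that $K_\F$ is pseudoeffective. There is then a unique \emph{Zariski decomposition} $K_\F=P+N$ in $\Pic(X)\otimes\Q$, where $P$ is nef and $N$ is an effective $\Q$-divisor whose components are orthogonal to $P$ and have negative definite intersection matrix \cite[Thm.~14.14]{Ba}. By \eqref{canonical}, the Zariski decomposition of $K_{p^*\F}$ is $p^*P+(p^*N+E)$. For a resolution of a symmetry we have $p^*\F=q^*\F$. Therefore \emph{every birational symmetry of $\F$ fixes $P$}.

By definition, $\nu(\F)\ge1$ means that $K_\F$ is pseudoeffective and $P\neq0$. The Kodaira dimension $\kappa(\F)$ is the Iitaka dimension of $K_\F$, which equals that of $P$. Neither depends on the reduced model. If $\kappa(\F)=1$, then $P^2=0$ and a multiple of $P$ moves. So, by Lemma~\ref{pencil}, $\kappa(\F)=1$ if and only if $P$ is nonzero and fibered.

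\subsection{Three classical facts}\label{facts}
\begin{enumerate}[$(a)$]
\item A curve with negative definite intersection matrix on a surface can be contracted to finitely many points of a normal compact complex surface \cite{Gra}.
\item On a normal compact complex surface, a holomorphic vector field defined off a finite set generates a holomorphic flow $(\Phi_t)_{t\in\C}$ of automorphisms. Indeed, by normality it extends to a derivation of the structure sheaf, and derivations of a compact complex space can be integrated \cite{Ka}.
\item Let $Z$ be a projective curve, possibly reducible or non-reduced. The line bundles of degree zero on every component of $Z$ form a connected algebraic group $\Pic^0(Z)$ of dimension $h^1(\calO_Z)$ \cite[\S\S8.4, 9.2]{BLR}.
\end{enumerate}

\subsection{Standing notation}
Except in Section~\ref{riccati}, $\F$ satisfies the hypothesis of Theorem~\ref{A}. It is defined on $\C^2$ by a polynomial vector field $v$ with isolated zeroes, or by the $1$-form $\omega=i_v(dx\wedge dy)$. We fix a reduction of singularities $X\to\Pd$, keep the name $\F$ for the foliation on $X$, and let $H$ be the pull-back of a line. The set
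\[U=\C^2\setminus\{v=0\}\]
is regarded as an open subset of $X$. It is simply connected, its invertible regular functions are constant, and it meets no invariant algebraic curve.

\section{Symmetries of a given degree}\label{degree}

\begin{pro}\label{finite}
The group $\Bir(\F)$ has finitely many elements of each degree. In particular, it is countable.
\end{pro}
\begin{proof}
The dominant rational self-maps $\phi$ of $\Pd$ of degree $d$ with $\phi^*\omega\wedge\omega=0$ form a quasiprojective variety. If it is infinite, it contains a smooth irreducible affine curve $T$, which we may suppose has an \'etale coordinate $t$. Consider the rational map $\Psi:T\times\C^2\dashrightarrow\C^2$, $(t,z)\mapsto\phi_t(z)$. We have
\[\Psi^*\omega=a\,\omega+b\,dt\]
for rational functions $a\neq0$ and $b$.

If $b=0$, then for general $z$ the nonconstant map $t\mapsto\phi_t(z)$ parametrizes an invariant algebraic curve of $\C^2$, which is excluded.

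If $b\ne0$, put $h=a/b$. The form $\theta=dt+h\omega$ is proportional to $\Psi^*\omega$, hence integrable:
\[0=\theta\wedge d\theta=dt\wedge d(h\omega).\]
Fixing a general $t$, we get a rational function $h\neq0$ on $\C^2$ such that $h\omega$ is closed, that is, $v(h)/h=-\operatorname{div}v$. Since the right-hand side is a polynomial, every irreducible factor $f$ of the numerator or denominator of $h$ divides $v(f)$, and so defines an invariant curve. Thus $h$ is constant. Then $\omega$ is the differential of a polynomial, whose levels are invariant curves. This is again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{B}}

\subsection{Pseudoeffectivity of the cotangent bundle}\label{wronskian}
Let $f_1,\dots,f_r$ be a basis of $H^0(X,nH)$, so that $r-1=n(n+3)/2$. In local trivializations, form the Wronskians
\[\det\big(v_i^{\,k}(f_l)\big)_{0\le k<r,\ 1\le l\le r}.\]
They are multiplied by $g^r$ when all the $f_l$ are multiplied by a function $g$, and by $g^{r(r-1)/2}$ when $v_i$ is. So they define a section of $rH+\binom r2K_\F$. This section is nonzero, because the $f_l$ are linearly independent over the field of constants of $v$ in $\C(x,y)$, which is $\C$. Hence $K_\F+\frac4{n+3}H$ is the class of an effective $\Q$-divisor for every $n\geq 1$, and $K_\F$ is pseudoeffective.

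From now on, $K_\F=P+N$ denotes its Zariski decomposition.

\subsection{Exclusion of a vanishing positive part}\label{nuzero}
Suppose that $P=0$. For some $m\ge1$, the bundle $K_\F^{\otimes m}$ has a section $s$ with divisor $mN$. Let $Y$ be the normalization of the surface $\{\sigma^m=s\}$ in the total space of $K_\F$. It is a finite cover of $X$, possibly disconnected, and \'etale over $X\setminus N$. There the inverse of the tautological root $\sigma$ is a holomorphic vector field $w$ tangent to the foliation.

Contract the support of $N$ by $X\to X_0$, and let $Y\to Y_0\to X_0$ be the Stein factorization. The surface $Y_0$ is normal and compact, and $w$ is defined off the finite set $\Lambda\subset Y_0$ lying over the image of $N$. By \S\ref{facts}$(b)$, it generates a flow $(\Phi_t)$ on $Y_0$.

We claim that \emph{every component $C$ of $N$ is $\F$-invariant}. Otherwise, near a general point of $C$, there are coordinates $(z,u)$ in which $C=\{z=0\}$ and $\F$ is generated by $\partial_z$. Then $s=(z^ce\,dz)^m$, where $c>0$ is the coefficient of $C$ in $N$ and $e$ is a unit. We may assume $e=1$, after replacing $z$ by the coordinate $\tilde z$ defined by $\tilde z^{c+1}=(c+1)\int_0^z\zeta^ce(\zeta,u)\,d\zeta$. One determination of $w$ is now $z^{-c}\partial_z$. For each small $u$ it has the real trajectory
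\[t\longmapsto\Big(\big((c+1)t\big)^{1/(c+1)},\,u\Big),\qquad 0<t<\varepsilon,\]
which tends to $C$ as $t\to0$. These curves lift to infinitely many distinct trajectories $\gamma_u$ of $w$ in $Y_0$, each tending to a point $y_u\in\Lambda$ as $t\to0$. Letting $t'\to0$ in $\gamma_u(t)=\Phi_{t-t'}(\gamma_u(t'))$ gives $\gamma_u(t)=\Phi_t(y_u)$. As $\Lambda$ is finite, this is absurd, and the claim follows.

Consequently $N$ does not meet $U$. The function $s(v^{\otimes m})$ is therefore invertible on $U$, hence constant. So $Y$ is a disjoint union of copies of $X$, and $(\Phi_t)$ gives a nontrivial flow on $X_0$ preserving the foliation. The $\Phi_t$ are bimeromorphic self-maps of $X$, hence birational by Chow's theorem. Thus $\Bir(\F)$ is uncountable, contrary to Proposition~\ref{finite}. This proves Theorem~\ref{B}-$(i)$.

\subsection{Exclusion of fibers of positive genus}

\begin{pro}\label{genus}
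If $P$ is proportional to the fiber of a fibration $\pi:X\to\Pu$, then $\F$ is a Riccati foliation and $\pi$ is adapted to it.
\end{pro}
\begin{proof}
Let $F$ be a general fiber. Since $P^2=P\cdot N=0$, we have $K_\F\cdot F=0$. The curve $F$ meets $U$, so it is not invariant. Hence $d\pi$ induces a nonzero map from $K_\F^{-1}|_F$ to the trivial normal bundle of $F$. Both have degree zero, so this map vanishes nowhere: $\F$ is regular along $F$ and transverse to it. It remains to see that $F$ is rational.

Let $B\subset\Pu$ be the Zariski open set over which the fibers are smooth and transverse to $\F$. Projection along the leaves defines a multivalued holomorphic map
\[I:\pi^{-1}(B)\longrightarrow F.\]
It is locally constant along the leaves, and one of its branches is the identity on $F$.

No component of the curve $\Gamma=U\setminus\pi^{-1}(B)$ is invariant. So, off a finite set $\Sigma\subset\Gamma$, every point of $\Gamma$ has a bidisc neighborhood in which $\Gamma=\{z=0\}$ and the leaves are the levels of $u$. Any branch of $I$ on $\{z\neq0\}$ is a function of $u$ alone. It is therefore single-valued and extends across $\Gamma$. Thus $I$ can be continued along every path in $U\setminus\Sigma$. This set is simply connected, so we get a holomorphic map $U\setminus\Sigma\to F$ which extends the inclusion $F\cap U\hookrightarrow F$.

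This inclusion is surjective on fundamental groups and factors through a simply connected space. Hence $F\simeq\Pu$.
\end{proof}

This proves that $\F$ is Riccati when $\kappa(\F)=1$. Conversely, let $\F$ be Riccati, and work on a reduced model carrying an adapted fibration, with general fiber $F$. Transversality gives $K_\F\cdot F=0$, whence $P\cdot F=0$. Since $P\ne0$, it is fibered by Lemma~\ref{pencil}, and $\kappa(\F)=1$. \qed

\section{Proof of Theorem~\ref{C}}\label{riccati}

In this section $\F$ is any Riccati foliation of $\Pd$. After contracting curves in its fibers, the adapted fibration becomes a $\Pu$-bundle $S\to\Pu$.

\subsection{Two local invariants}
Let $u$ be a coordinate centered at $x\in\Pu$, and let $y$ be a fiber coordinate given by a local holomorphic trivialization of $S$. The foliation has an equation
\[\frac{dy}{du}=a(u)y^2+b(u)y+c(u)\]
with meromorphic coefficients. Let $n=n_x\ge0$ be the largest of their pole orders at $0$, and put $\Delta=(b^2-4ac)\,du^2$. Define
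\[\rho_x=\begin{cases}\big|\Res_0\sqrt\Delta\,\big|&\text{if $n\ge1$ and $\Delta$ has a pole of order exactly $2n$,}\\ 0&\text{otherwise.}\end{cases}\]

These numbers do not depend on the choices. This is clear for the choice of $u$. As for $y$, the equation is the projectivization of the linear system with matrix $A=\left(\begin{smallmatrix}b/2&c\\-a&-b/2\end{smallmatrix}\right)$, and $\Delta=-4\det A\,du^2$. A change of trivialization replaces $A$ by $VAV^{-1}+V'V^{-1}$, with $V$ holomorphic of determinant $1$. This preserves $n$ and adds $O(u^{-n})\,du^2$ to $\Delta$. So it preserves the distinction between the two cases, and in the first case it adds a holomorphic form to $\sqrt\Delta$.

Both $n_x$ and $\rho_x$ vanish for all but finitely many $x$. Among the $\Pu$-bundles birational to $S$ over the base, \emph{we choose one for which $\sum_xn_x$ is minimal}, and still call it $S$.

\subsection{The local bound}
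Let $\phi$ be a symmetry that permutes the fibers. It induces an automorphism $\sigma$ of the base. Near the fiber over $x$, it is given by a holomorphic $2\times2$ matrix $M(u)$ with $M(0)\neq0$. Let $k_x$ be the vanishing order of $\det M$ at $0$.

\begin{lem}\label{local}
We have $k_x\le n_x+n_{\sigma(x)}+\rho_x+\rho_{\sigma(x)}$.
\end{lem}
\begin{proof}
Write $k=k_x$ and $n=n_x$. We may suppose $k>n+n_{\sigma(x)}$. Use $\sigma$ to transport the coordinate $u$ to $\sigma(x)$. By the Smith normal form of $M$, there are trivializations at $x$ and $\sigma(x)$ in which $\phi$ reads $\tilde y=u^ky$. The coefficients of the equation at $\sigma(x)$ are then
\begin{equation}\label{shear}
\tilde a=u^{-k}a,\qquad \tilde b=b+k/u,\qquad \tilde c=u^kc.
\end{equation}
So $a=u^k\tilde a$ vanishes to order greater than $n$, and both $a/u$ and $ac$ are holomorphic.

We claim that $\rho_x=|\Res_0b\,du|$. If $b$ has a pole of order $n\ge1$, then $\sqrt\Delta=\pm b\,du$ up to a holomorphic form, and the claim holds. If $b$ is holomorphic, both sides vanish. In the remaining case, $b$ has a pole of order between $1$ and $n-1$. Blow up the point $(u,y)=(0,\infty)$ and contract the old fiber. The new bundle has fiber coordinate $uy$, and the coefficients become $a/u$, $b+1/u$ and $uc$. Their poles have order less than $n$, against the choice of $S$. This proves the claim.

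The map $\phi^{-1}$ reads $1/y=u^k(1/\tilde y)$, and inverting the fiber coordinate changes the sign of the middle coefficient. So the same argument gives $\rho_{\sigma(x)}=|\Res_0\tilde b\,du|$. By \eqref{shear},
\[k=\Res_0\tilde b\,du-\Res_0b\,du\le\rho_x+\rho_{\sigma(x)}.\qedhere\]
\end{proof}

\subsection{The global bound}
By Lemma~\ref{local}, the sum $\sum_xk_x$ is at most $2\sum_x(n_x+\rho_x)$, which does not depend on $\phi$. This sum makes sense for any fiber-preserving birational map between $\Pu$-bundles, and it is subadditive under composition. It therefore stays bounded after conjugation by a fixed birational trivialization $S\dashrightarrow\Pu\times\Pu$. There we have
\[\phi(x,y)=\big(\sigma(x),M(x)\cdot y\big),\]
where the entries of $M$ are binary forms of the same degree $\delta$ without common zero. Now $2\delta=\deg\det M=\sum_xk_x$ is bounded, hence so is the degree of $\phi$. \qed

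\begin{exa}
The condition on the fibers cannot be dropped, \emph{cf.} \cite[Exemple~1.3]{CF}. If $\lambda^2=\lambda+1$, the Riccati foliation defined by $x\partial_x+\lambda y\partial_y$ is preserved by $(x,y)\mapsto(y,xy)$, whose iterates have unbounded degree.
\end{exa}

\section{Proof of Theorem~\ref{A}}

The last ingredient does not involve foliations.

\begin{pro}\label{unbounded}
Let $X\to\Pd$ be a birational morphism, let $P\ne0$ be a nef $\Q$-divisor class on $X$, and let $G\subset\Bir(\Pd)$ be a group whose elements fix $P$. If $G$ has unbounded degree, then $P$ is fibered.
\end{pro}
\begin{proof}
We may take $P$ integral. Suppose that it is not fibered, so that, by Lemma~\ref{pencil},
\begin{equation}\label{rigid}
h^0(D)\le1\quad\text{whenever}\quad D\cdot P=0.
\end{equation}

\emph{Step 1: $P^2=K_X\cdot P=0$.} Let $H$ be the pull-back of a line. For $\phi\in G$ with resolution $p,q:W\to X$, consider the nef class $H_\phi=p_*q^*H$. Since $p^*P=q^*P$ and $K_W-p^*K_X$ is effective,
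\[H_\phi\cdot H=\deg\phi,\qquad H_\phi\cdot P=H\cdot P,\qquad H_\phi\cdot K_X\le q^*H\cdot K_W=-3.\]
Fix a norm on $\Pic(X)\otimes\R$, and let $\theta$ be a limit point of $H_\phi/\|H_\phi\|$ as $\deg\phi\to\infty$. This is a nonzero nef class with $\theta\cdot P=0$ and $\theta\cdot K_X\le0$. By the Hodge index theorem, $\theta$ is a positive multiple of $P$. So $P^2=0$ and $K_X\cdot P\le0$.

For $m\ge0$ we have $h^2(mP)=0$, because $(K_X-mP)\cdot H<0$. The Riemann--Roch formula thus reads $h^0(mP)-h^1(mP)=1-\frac m2K_X\cdot P$. Together with \eqref{rigid}, it yields
\begin{equation}\label{RR}
K_X\cdot P=0,\qquad h^0(mP)=1,\qquad h^1(mP)=0\qquad(m\ge0).
\end{equation}

\emph{Step 2: we may assume that $G$ acts by automorphisms.} Contract $(-1)$-curves orthogonal to $P$ until none is left, and call the new surface $X$. The class $P$ descends to a nef class, which is still fixed by $G$ and satisfies \eqref{rigid} and \eqref{RR}.

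Take a resolution of $\phi\in G$ in which no $(-1)$-curve is contracted by both $p$ and $q$. If $q$ is not an isomorphism, it contracts a $(-1)$-curve $E$, and the curve $C=p(E)$ satisfies
\[P\cdot C=q^*P\cdot E=0,\qquad K_X\cdot C\le K_W\cdot E=-1.\]
As $K_X\cdot P=0$, the curve $C$ is not proportional to $P$, so $C^2<0$. By adjunction, $C$ is a $(-1)$-curve orthogonal to $P$, and there is none. Hence $q$ is an isomorphism, and so is $p$ by symmetry.

\emph{Step 3: a subgroup of finite index fixes an ample class.} The unique divisor $Z\in|P|$ is $G$-invariant. Its components are orthogonal to $P$, so $\calO_Z(P)\in\Pic^0(Z)$. This element is not torsion: by \eqref{RR}, the sequence
\[0\to\calO_X((m-1)P)\to\calO_X(mP)\to\calO_Z(mP)\to0\]
shows that $\calO_Z(mP)$ has no nonzero section for $m\ge1$. On the other hand, \eqref{rigid} gives
\[\dim\Pic^0(Z)=h^1(\calO_Z)=h^2(-Z)=h^0(K_X+Z)\le1.\]
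So $\calO_Z(P)$ generates a Zariski dense subgroup of $\Pic^0(Z)$. Since $G$ fixes this element, $G$ acts trivially on $\Pic^0(Z)$.

The lattice $P^\perp/(P^\perp\cap\Q P)$, where $P^\perp\subset\Pic(X)$, is negative definite. Hence a subgroup $G_1\subset G$ of finite index acts trivially on it and preserves each component of $Z$. Let $A$ be a very ample class, let $\phi\in G_1$, and put $\alpha=\phi^*A-A$. This class is orthogonal to every component of $Z$. In particular $\alpha\in P^\perp$, so $\phi^*\alpha-\alpha$ is a rational multiple of $P$. It is trivial on $Z$, because $\phi$ fixes $\alpha|_Z\in\Pic^0(Z)$. Since $\calO_Z(P)$ is not torsion, $\phi^*\alpha=\alpha$. It follows that
\[\alpha^2=\phi^*\alpha\cdot\phi^*A-\alpha\cdot A=0.\]
Now $(A+\alpha)^2=A^2$ gives $\alpha\cdot A=0$, and $\alpha=0$ by the Hodge index theorem.

Thus $G_1$ acts by linear transformations in the embedding of $X$ defined by $A$. So $G_1$ has bounded degree, and then so has $G$, a contradiction.
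\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $\Bir(\F)$ is infinite. By Proposition~\ref{finite}, it has unbounded degree. It fixes the positive part $P$ of $K_\F$ (\S\ref{zariski}), which is nonzero by Theorem~\ref{B}-$(i)$. By Proposition~\ref{unbounded}, $P$ is proportional to the fiber of a fibration $\pi$. By Proposition~\ref{genus}, $\F$ is a Riccati foliation and $\pi$ is adapted to it.

For a resolution of any symmetry, the equality $p^*P=q^*P$ shows that $\pi\circ p$ and $\pi\circ q$ contract the same curves. So every symmetry permutes the fibers of $\pi$. By Theorem~\ref{C}, $\Bir(\F)$ has bounded degree, a contradiction.
\end{proof}

\begin{thebibliography}{CMP}

\bibitem[Ba]{Ba} L. B\u adescu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3), vol. 21, Springer, 1990.

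\bibitem[Br]{Br} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs, vol. 1, Springer, 2015.

\bibitem[CF]{CF} S. Cantat and C. Favre, \emph{Sym\'etries birationnelles des surfaces feuillet\'ees}, J. Reine Angew. Math. \textbf{561} (2003), 199--235.

\bibitem[CMP]{CMP} G. Cousin, L. G. Mendes and I. Pan, \emph{Birational geometry of foliations associated to simple derivations}, Bull. Soc. Math. France \textbf{147} (2019), no. 4, 607--638; arXiv:1701.00790.

\bibitem[DF]{DF} J. Diller and C. Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem[Et]{Et} A. Etesse, \emph{Geometric generalized Wronskians. Applications in intermediate hyperbolicity and foliation theory}, arXiv:2108.02993.

\bibitem[Gi]{Gi} M. H. Gizatullin, \emph{Rational $G$-surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 110--144.

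\bibitem[Gra]{Gra} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[Gri]{Gri} J. Grivaux, \emph{Parabolic automorphisms of projective surfaces (after M. H. Gizatullin)}, Mosc. Math. J. \textbf{16} (2016), no. 2, 275--298.

\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math., vol. 708, Springer, 1979.

\bibitem[Ka]{Ka} W. Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. \textbf{160} (1965), 72--92.

\bibitem[Mc]{Mc} M. McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. \textbf{4} (2008), 877--1012.

\bibitem[MP]{MP} L. G. Mendes and I. Pan, \emph{On plane polynomial automorphisms commuting with simple derivations}, J. Pure Appl. Algebra \textbf{221} (2017), 875--882.

\bibitem[PS]{PS} J. V. Pereira and P. F. S\'anchez, \emph{Transformation groups of holomorphic foliations}, Comm. Anal. Geom. \textbf{10} (2002), 1115--1123.

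\bibitem[Se]{Se} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. \textbf{90} (1968), 248--269.

\end{thebibliography}

\end{document}
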